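# Entropy production and work under protocol constraints, without a commuting projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolchinsky and Wolpert bounded the entropy production (EP) of a constrained driving protocol using an operator that obeys the Pythagorean identity and commutes with the available dynamics. We show that no such operator is needed: their bound holds for the distance to any set of distributions that the dynamics preserves. For a compact set of generators on a finite state space, we also determine the minimal EP of equilibration up to an explicit factor. This strictly improves their bound on that quantity whenever their bound is not exact. We then classify all of their operators for irreducible finite systems and construct the optimal one, which answers two of their open questions in that setting. Finally, we analyze convexity and locality constraints. For a particle in a strongly convex trap, we find the exact extractable work for a large family of initial distributions. For the 2D Ising model, we prove that extensive EP is unavoidable in cases where every such operator gives the bound zero.

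## I. Introduction

### A. Background

Consider a system in contact with one heat bath, in units where $k_BT=1$. Suppose a protocol changes its distribution from $p$ to $p'$ and its energy function from $E$ to $E'$. The extracted work is

$$W=F_E(p)-F_{E'}(p')-\Sigma(p\to p'),\tag{1}$$

where $F_E(p)=\langle E\rangle_p-S(p)$ is the nonequilibrium free energy and $\Sigma\ge0$ is the entropy production (EP). With unrestricted control, $\Sigma$ can be made arbitrarily small. When the generator of the dynamics must belong to a restricted set $\Lambda$, some EP may remain however much time is available.

Kolchinsky and Wolpert [1] quantified this effect using an operator $\phi$ on distributions. Writing $D$ for the Kullback–Leibler (KL) divergence, they required

$$D(p\|q)=D(p\|\phi(p))+D(\phi(p)\|q)\quad\text{for } q\in\operatorname{img}\phi\text{ with }D(p\|q)<\infty,\tag{2}$$

$$e^{\tau L}\phi(p)=\phi(e^{\tau L}p)\quad\text{for }L\in\Lambda,\ \tau\ge0.\tag{3}$$

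We call such an operator *admissible*. Their main result is

$$\Sigma(p\to p')\ge D(p\|\phi(p))-D(p'\|\phi(p'))\ge0.\tag{4}$$

They applied it to symmetry, modularity, and coarse-grained constraints. They left open how to find $\phi$ for a general $\Lambda$, and whether other classes of constraints can be treated.

Some natural constraints are invisible to Eq. (4). Imagine a Brownian particle that is equally likely to be near either of two distant points, and a trap that can take any shape whose stiffness exceeds a fixed minimum. One expects that a single stiff well cannot harvest the free energy of two separated peaks. However, the only admissible operator is the identity, so Eq. (4) says only that $\Sigma\ge0$.

### B. Summary of results and roadmap

#### Level 1: General bounds

Section III contains three theorems.

- Theorem 1 replaces the operator in Eq. (4) by an arbitrary invariant set.
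- Theorem 2 needs no invariance at all. It shows that a definite fraction of the distance to the available equilibria must be dissipated, which yields a necessary and sufficient condition for Eq. (4) to give the minimal EP of equilibration.
- Theorem 3 classifies the admissible operators of irreducible finite systems and constructs the best one.

Section IV applies the bounds to feedback control.

#### Level 2: Convexity and locality constraints

Section V treats strongly convex potentials. Section VI treats spins with local interactions, for which Theorem 4 gives bounds whose constants do not depend on system size.

#### Level 3: Examples

Section V A solves the trap problem above exactly. Section VI A treats the 2D Ising model with controllable coupling and field.

#### Earlier work and discussion

Section VII compares our results with the literature, and Section VIII discusses their limitations. Proofs are in the appendices.

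## II. Preliminaries

The state space $X$ is finite or Euclidean. Each generator $L\in\Lambda$ obeys detailed balance with respect to a unique equilibrium distribution $\pi^L>0$. For finite $X$, this means that each $L$ is irreducible. We write $L_{yx}$ for the rate from $x$ to $y$, and define

$$\mathcal M=\{\pi^L:L\in\Lambda\},\qquad D(p\|R)=\inf_{q\in R}D(p\|q).$$

A *constrained protocol* is a finite sequence of steps, in which $L_j\in\Lambda$ is applied for a time $\tau_j$. The number of steps and their durations are arbitrary. With $p_0=p$ and $p_j=e^{\tau_jL_j}p_{j-1}$,

$$\Sigma(p\to p')=\sum_j\big[D(p_{j-1}\|\pi^{L_j})-D(p_j\|\pi^{L_j})\big].\tag{5}$$

As in [1], we assume these divergences are finite. For finite $X$, Eq. (5) is the time integral of the EP rate

$$\dot\Sigma(p,L)=-(Lp)\cdot\ln(p/\pi^L).\tag{6}$$

On a finite state space, our bounds extend to piecewise continuous protocols by approximation with steps. Both $\Sigma$ and $p'$ converge, and the state functions in the bounds are continuous at $p'>0$.

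The *minimal EP of equilibration* is

$$\Sigma_{\min}(p)=\inf_{\text{protocols}}\big[\Sigma(p\to p')+D(p'\|\mathcal M)\big]\le D(p\|\mathcal M).\tag{7}$$

The second term in brackets is the cost of a final relaxation, and the inequality comes from relaxing immediately. If the protocol begins and ends with the same energy function, whose Boltzmann distribution is $\pi\in\mathcal M$, then Eq. (1) gives

$$W\le D(p\|\pi)-\Sigma_{\min}(p).\tag{8}$$

This is the supremum of $W$ whenever the elements of $\mathcal M$ can be joined by quasistatic driving.

We use two facts from [1, Lemma 1 and Theorem 2]. An admissible $\phi$ fixes every element of $\mathcal M$. Also, a constrained protocol that maps $p\to p'$ maps $\phi(p)\to\phi(p')$, with

$$\Sigma(p\to p')=\Sigma(\phi(p)\to\phi(p'))+D(p\|\phi(p))-D(p'\|\phi(p')).\tag{9}$$

## III. General framework

Call a set of distributions $R$ *invariant* if $e^{\tau L}R\subseteq R$ for all $L\in\Lambda$ and $\tau\ge0$.

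**Theorem 1.** *If $R$ is invariant and $D(p\|R)<\infty$, then every constrained protocol obeys*

$$\Sigma(p\to p')\ge D(p\|R)-D(p'\|R)\ge0.\tag{10}$$

The idea is to start from any $q\in R$ and apply the steps of the protocol in reverse order. The resulting distribution $\tilde q$ is still in $R$, and a known time-reversal inequality [3–5] gives

$$\Sigma(p\to p')+D(p'\|q)\ge D(p\|\tilde q).\tag{11}$$

Minimizing over $q$ gives the bound (Appendix A1).

The choice $R=\operatorname{img}\phi$ recovers Eq. (4). The coarse-grained bound of [1] is also a special case: take the distributions whose macrostate marginal lies in the image of the coarse-grained operator. In general, $R$ need not be convex, and it may be defined by inequalities. The closest point in $R$ need not be unique, and need not obey Eq. (2) or Eq. (3).

There is a smallest invariant set containing $\mathcal M$, namely the set $R_0$ of distributions reachable from equilibrium. It lies in the image of every admissible operator, so

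$$\Sigma_{\min}(p)\ge D(p\|R_0)\ge D(p\|\phi(p)).\tag{12}$$

If $\mathcal M$ is itself invariant, Eqs. (7) and (12) give the exact value $\Sigma_{\min}(p)=D(p\|\mathcal M)$.

Usually $\mathcal M$ is not invariant, and a protocol can recover part of $D(p\|\mathcal M)$ as work. The next result limits that part. Let $\gamma$ be an upper bound on the escape rates $-L_{xx}$. Let $\alpha>0$ be a modified log-Sobolev constant, meaning that

$$\dot\Sigma(p,L)\ge\alpha D(p\|\pi^L)\qquad\text{for all }p\text{ and }L\in\Lambda.\tag{13}$$

Such constants exist for every compact $\Lambda$ on a finite state space (Appendix A2).

**Theorem 2.** *For finite $X$, every constrained protocol obeys*

$$\Sigma(p\to p')\ge c\,\big[D(p\|\mathcal M)-D(p'\|\mathcal M)\big]\tag{14}$$

*with $c=\alpha/(\alpha+\gamma)$. Among constants that depend only on $\alpha/\gamma$, this has the best possible order as $\alpha/\gamma\to0$.*

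Equation (4) is obtained by discarding the first term of Eq. (9). Theorem 2 can be applied to that term instead.

**Corollary 1.** *Suppose Eq. (14) holds for all initial distributions and constrained protocols, with some $c\in(0,1]$. Then every admissible $\phi$ obeys*

$$\begin{aligned}\Sigma(p\to p')\ge{}&D(p\|\phi(p))-D(p'\|\phi(p'))\\&+c\max\{0,\,D(\phi(p)\|\mathcal M)-D(\phi(p')\|\mathcal M)\},\end{aligned}\tag{15}$$

$$c\,D(\phi(p)\|\mathcal M)\le\Sigma_{\min}(p)-D(p\|\phi(p))\le D(\phi(p)\|\mathcal M).\tag{16}$$

*In particular, for finite $X$ and compact $\Lambda$, $\Sigma_{\min}(p)=D(p\|\phi(p))$ if and only if $\phi(p)\in\mathcal M$.*

The "if" direction was noted in [1]. The converse shows that Eq. (16) is a strict improvement in every case where improvement is possible. Taking $\phi$ to be the identity gives

$$c\,D(p\|\mathcal M)\le\Sigma_{\min}(p)\le D(p\|\mathcal M).\tag{17}$$

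### A. Classification and optimal choice of the $\phi$ operator

We now determine how much can be obtained from admissible operators alone.

Consider finitely many species of particles, possibly none. Species $a$ has $\nu_a\ge1$ particles, distributed over its own set of at least two sites. A *particle representation* of $\Lambda$ is a map $x\mapsto n(x)=(n_s(x))_s$ from $X$ onto the set of all occupation vectors, with two properties.

1. Under each $L\in\Lambda$, the occupation numbers evolve as those of independent particles. That is, $n$ changes only when one particle hops between two sites $s,s'$ of its species, and the total rate of this hop from state $x$ has the form $\lambda^L_{ss'}n_s(x)$.
2. The conditional equilibrium distribution $\pi^L(x|n)=\pi(x|n)$ is the same for all $L\in\Lambda$.

Let $n^{(a)}$ be the occupation vector of species $a$. Let $\operatorname{Mult}(\,\cdot\,;\nu,\rho)$ be the multinomial distribution with $\nu$ trials and probabilities $\rho$.

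**Theorem 3.** *Let $X$ be finite.*

*(a) An operator is admissible if and only if, for some particle representation,*

$$\phi(p)(x)=\pi(x|n(x))\prod_a\operatorname{Mult}\!\Big(n^{(a)}(x);\,\nu_a,\,\langle n^{(a)}\rangle_p/\nu_a\Big).\tag{18}$$

*(b) There is a unique admissible operator $\phi_*$ whose image is contained in the image of every other. Its bound (4) is at least as strong as that of any admissible operator, and at least as strong as any stacked bound obtained by iterating Eq. (9). For finite $\Lambda$, it can be constructed from the rates and energies with a number of arithmetic operations and comparisons polynomial in $|X|$ and $|\Lambda|$.*

Equation (18) has three ingredients. The map $x\mapsto n(x)$ is a coarse-graining, particles of one species are exchange symmetric, and different particles are independent modules. For irreducible finite systems, Eqs. (2) and (3) therefore admit only combinations of coarse-graining, symmetry, and modularity.

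The proof (Appendix A3) shows that Eq. (2) makes $\phi$ a projection onto an exponential family. Equation (3) then forces the sufficient statistics to jump at rates that are affine in those statistics. With finitely many states and detailed balance, only independent particles have such rates.

## IV. Thermodynamics of information under protocol constraints

Suppose the system starts in equilibrium $\pi$ and is measured, with discrete outcome $Y$. It then undergoes a constrained protocol that may depend on $Y$ and that restores the original energy function. The average of $D(p_{X|y}\|\pi)$ over outcomes is the mutual information $I(X;Y)$. Equations (8) and (12) give

$$\langle W\rangle\le I(X;Y)-\sum_yp(y)D(p_{X|y}\|R_0).\tag{19}$$

The right side is at most the accessible information of [1], for any admissible $\phi$.

Now let $X$ be finite and $\Lambda$ compact, and suppose the equilibria can be joined quasistatically. Define $\bar D=\sum_yp(y)D(p_{X|y}\|\mathcal M)$. Equation (17) gives

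$$I(X;Y)-\bar D\le\sup\langle W\rangle\le I(X;Y)-c\bar D.\tag{20}$$

Thus all of the measured information can be converted into work if and only if every posterior is an available equilibrium.

## V. Convexity constraints

Consider overdamped dynamics $dx=-\nabla E\,dt+\sqrt2\,dB_t$ on $\mathbb R^m$. Let the available potentials be all smooth $E$ with $\nabla^2E\succeq kI$, where $k>0$ is fixed.

No admissible operator detects this constraint. The potentials $k|x|^2$ and $k|x|^2+\epsilon\chi$ are both available when $\chi$ is smooth with compact support and $\epsilon$ is small. Subtracting the two corresponding instances of Eq. (2) gives $\langle\chi\rangle_p=\langle\chi\rangle_{\phi(p)}$. Hence $\phi(p)=p$ for every $p$ with finite entropy and variance.

There is nevertheless a useful invariant set. Let $R_k$ consist of the distributions $q$ with finite mean such that

$$\ln\langle e^f\rangle_q\le\langle f\rangle_q+\frac{\operatorname{Lip}(f)^2}{2k}\qquad\text{for all Lipschitz }f.\tag{21}$$

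This set is invariant and contains $\mathcal M$ (Appendix B). By Theorem 1, any decrease in the distance to $R_k$ must be dissipated.

### A. Example: Trap with an uncertain center

Let $g_\mu$ be the Gaussian density with mean $\mu$ and covariance $I/k$. Suppose the particle was equilibrated in a harmonic trap with unknown center, so that $p=\int g_\mu\,\rho(d\mu)$. Here $\rho$ is any probability measure with finite variance and mean $\bar\mu$.

**Proposition 1.** *For these distributions, $\Sigma_{\min}(p)=D(p\|R_k)=D(p\|g_{\bar\mu})$. For protocols that begin and end with $E=k|x|^2/2$,*

$$\sup W=\tfrac12k|\bar\mu|^2.\tag{22}$$

Only the mean is accessible, whatever the shape and timing of the potentials. If $\rho$ gives equal weight to $\pm\mu$, the free energy above equilibrium is at least $k|\mu|^2/2-\ln2$. Equation (4) allows all of it to be extracted, whereas Eq. (22) shows that none can be.

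## VI. Locality constraints

Consider $N$ spins $x_i=\pm1$ on a graph of maximum degree $d$, and let $\partial i$ denote the neighbors of $i$. Assume each $L\in\Lambda$ is a heat-bath (Glauber) generator, which resamples spin $i$ at unit rate from

$$\pi^L(x_i|x_{-i})\propto e^{x_ih_i^L(x_{\partial i})}.$$

The constraint is that each local field $h_i^L$ depends only on neighboring spins. Here $\gamma$ is of order $N$, so the constant in Theorem 2 vanishes for large systems. Locality allows us to remove this dependence.

Choose blocks $B_i\supseteq\{i\}\cup\partial i$, such that each block has at most $\ell$ spins and each spin lies in at most $\ell$ blocks. Define

$$\delta_i(p)=\min_w\frac12\sum_{x_{B_i}}\big|p(x_{B_i})-w(x_i|x_{\partial i})\,p(x_{B_i\setminus i})\big|,\tag{23}$$

where $w$ ranges over conditional distributions. This vanishes exactly when spin $i$ is independent of the rest of its block, given its neighbors.

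**Theorem 4.** *(a) With no restriction on the strength of the interactions, every constrained protocol obeys*

$$\Sigma(p\to p')\ge\frac1\ell\,\Big|\sum_i\delta_i(p)^2-\sum_i\delta_i(p')^2\Big|.\tag{24}$$

*In particular, $\Sigma_{\min}(p)\ge\ell^{-1}\sum_i\delta_i(p)^2$.*

*(b) If $|h_i^L|\le b$ for all $i$ and $L$, and Eq. (13) holds, then Eqs. (14)–(17) hold with*

$$c=\frac1{1+\sqrt{8K/\alpha}},\qquad K=(d+1)(1+e^{2b})^d\cosh^2b.\tag{25}$$

When $\alpha$ is independent of $N$, part (b) determines the minimal EP of every initial distribution up to a factor independent of $N$. The proof is in Appendix C1.

### A. Example: The Ising model

Consider $N\ge16$ spins on a square torus, with

$$E(x)=-J\sum_{\langle ij\rangle}x_ix_j-H\sum_ix_i.$$

The control parameters $(J,H)$ range over a set $\Theta$ that is not contained in a line, and $\pi_{J,H}$ denotes the equilibrium. This model was analyzed in [1] by averaging over the $N$ lattice translations, which gives an EP bound of at most $\ln N$. Theorem 3 lets us assess all other operators as well (Appendix C2).

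**Proposition 2.** *For this model, $\phi_*$ is linear. If $p$ is a mixture of available equilibria, then $\phi(p)=p$ for every admissible $\phi$, so Eq. (4) gives only $\Sigma\ge0$.*

Suppose $(0,\pm H)\in\Theta$ with $H>0$, and let $p=\frac12(\pi_{0,H}+\pi_{0,-H})$. This describes spins that were equilibrated in a field of unknown sign. Let $B_i$ contain $i$, its four neighbors, and the spin two steps to its right, so that $\ell=6$.

Given the four neighbors, the other two spins are a nondegenerate mixture of two i.i.d. pairs, with means $\pm\tanh H$. They are therefore correlated. It follows that $\delta_i(p)=\delta(H)>0$, a number that does not depend on $i$ or $N$. Theorem 4(a) gives

$$\tfrac16N\,\delta(H)^2\le\Sigma_{\min}(p)\le NH\tanh H.\tag{26}$$

The upper bound follows from Eq. (7) and $D(p\|\pi_{0,H})\le\frac12D(\pi_{0,-H}\|\pi_{0,H})$. The minimal EP is thus extensive, even with unrestricted $J$ and $H$, although every admissible operator gives zero.

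Above the critical temperature, we can treat every initial distribution. Suppose $0\le J\le J_0<\frac12\ln(1+\sqrt2)$ and $|H|\le H_0$. Bauerschmidt and Dagallier [6] show that the ferromagnetic Ising model obeys a log-Sobolev inequality throughout the high-temperature phase, uniformly in the volume and the field. The heat-bath flip rates are bounded below, so this implies Eq. (13) with $\alpha$ independent of $N$. Theorem 4(b), with $b=4J_0+H_0$, then gives Eq. (17) for all $p$, with $c$ depending only on $J_0$ and $H_0$.

## VII. Relevant literature

The closest work is [1], from which we take the setting and Eq. (9). Its companion paper [2] shows that very limited control of the energies can give vanishing EP if the kinetics is unrestricted. For general constraints on the rates, it derives bounds similar to Eq. (4), evaluated by numerical optimization. We therefore do not claim the general form of Eq. (14) as new, and numerical optimization may give a better constant for a particular small system. What we add is a closed-form constant that is positive for every compact $\Lambda$, its optimal order, the criterion in Corollary 1, and the size-independent constant of Theorem 4.

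Wilming, Gallego, and Eisert [7] identified the divergence from the available Gibbs states as the penalty for restricted control when each thermal contact equilibrates the system completely. Our results allow arbitrary partial relaxations. Feedback with limited control is also studied in [8,9]. References [10,11] study limited control over a fixed duration, whereas our bounds hold for all durations.

Equation (11) is known. It follows from the relations between dissipation and time reversal in [3,4], and is the integrated form of the variational principle of Shiraishi and Saito [5]. Our contribution in Theorem 1 is to combine it with invariance, which removes both hypotheses of Eq. (4). The proofs of Theorems 2 and 4 compare the rate of change of a distance with the EP rate, a strategy familiar from Otto and Villani [12].

The preservation of canonical distributions by master equations was studied in [13], and independent particles are known to preserve multinomial distributions [14]. Krühner and Larsson [15] analyzed processes with affine jump rates on compact state spaces and classified them in dimensions one and two. Steps 1 and 2 of our proof of Theorem 3(a) adapt their "jump counters". Detailed balance is what lets us complete the classification in all dimensions. Products of simplices arise from a similar argument in toric geometry [16].

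## VIII. Discussion

We have shown that the bound of [1] depends only on the existence of an invariant set. For finite systems with a compact set of generators, a definite fraction of the remaining distance to equilibrium must also be dissipated. We have also identified the full scope of the operator method for irreducible finite systems, and treated two classes of constraints that go beyond it.

Several limitations remain. Theorem 3 does not cover continuous state spaces or reducible generators, such as modular systems with a frozen overlap. We have not optimized the constants in Theorem 4. Below the critical temperature of the Ising model, we have the lower bound (24) but no matching estimate for general $p$. We have not treated quantum systems or multiple reservoirs.

## Appendix A: Derivations for Section III

### 1. Proof of Theorem 1

Consider one step, with $T=e^{\tau L}$ and $\pi=\pi^L$. By detailed balance, the measure $\Pi(dx,dy)=\pi(dx)T(dy|x)$ is symmetric. Define

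$$P=\frac{p(x)}{\pi(x)}\,\Pi,\qquad Q=\frac{q(y)}{\pi(y)}\,\Pi.$$

The $y$-marginal of $P$ is $Tp$, so

$$D(P\|Q)=D(p\|\pi)-D(Tp\|\pi)+D(Tp\|q).$$

The $x$-marginals of $P$ and $Q$ are $p$ and $Tq$. By data processing, $D(P\|Q)\ge D(p\|Tq)$.

For a protocol with $r$ steps, set $q_r=q$ and $q_{j-1}=e^{\tau_jL_j}q_j$. The EP $\Sigma_j$ of step $j$ then obeys

$$\Sigma_j+D(p_j\|q_j)\ge D(p_{j-1}\|q_{j-1}).$$

Chaining these inequalities gives Eq. (11) with $\tilde q=q_0$. If $q\in R$, then $\tilde q\in R$, so $\Sigma+D(p'\|q)\ge D(p\|R)$. Taking the infimum over $q$ proves the first inequality in Eq. (10).

For the second, let $q'$ be the image of $q\in R$ under the forward protocol. Then $q'\in R$, and $D(p'\|R)\le D(p'\|q')\le D(p\|q)$. Take the infimum over $q$. ∎

### 2. Proofs of Theorem 2 and Corollary 1

**Lemma 1.** *Let $X$ be finite and $\kappa\ge0$. Suppose that*

$$(Lp)\cdot\ln(q/\pi^L)\le\kappa\,\dot\Sigma(p,L)$$

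*for all $L\in\Lambda$, $p>0$, and $q\in\mathcal M$ with $D(p\|q)\le D(p\|\pi^L)$. Then Eq. (14) holds with $c=1/(1+\kappa)$.*

*Proof.* Fix $q_0\in\mathcal M$. Let $\mathcal M_0$ be the finite set consisting of $q_0$ and the equilibria used by the protocol, and let $f(t)=D(p(t)\|\mathcal M_0)$. This function is continuous. It is locally Lipschitz for $t>0$, because $p(t)>0$.

At almost every time, $\dot f$ equals the derivative of $D(p(t)\|q)$ for a minimizing $q$. This $q$ obeys $D(p\|q)\le D(p\|\pi^L)$ for the current generator $L$. Therefore

$$-\dot f=-(Lp)\cdot\ln(p/q)=\dot\Sigma+(Lp)\cdot\ln(q/\pi^L)\le(1+\kappa)\dot\Sigma.$$

Integration gives $(1+\kappa)\Sigma\ge D(p\|\mathcal M)-D(p'\|q_0)$. Now optimize over $q_0$. ∎

*Proof of Theorem 2.* Take $L,p,q$ as in Lemma 1, and write $\pi=\pi^L$ and $v=\ln(q/\pi)$. The condition on $q$ says that $p\cdot v\ge0$. The matrix $P=I+L/\gamma$ is stochastic and fixes $\pi$. Hence

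$$\begin{aligned}(Lp)\cdot v&=\gamma\,[(Pp)\cdot v-p\cdot v]\\&\le\gamma\,[D(Pp\|\pi)-D(Pp\|q)]\\&\le\gamma D(p\|\pi)\le(\gamma/\alpha)\,\dot\Sigma,\end{aligned}$$

by data processing and Eq. (13). Lemma 1 applies with $\kappa=\gamma/\alpha$.

To show that the order is optimal, consider two bits that are independently reset to equilibrium, at rates $1$ and $\omega\ge1$. Let $[a,b]$ denote the product distribution in which they equal 1 with probabilities $a$ and $b$. Allow two generators, with equilibria $[\frac14,\epsilon^2]$ and $[\frac12,e^{-1/\epsilon}]$. We may take $\gamma=1+\omega$ and, by tensorization of entropy, $\alpha=1$.

Start from $p=[\frac12,\epsilon]$ and apply the first generator for a time $3/\omega$. This gives

$$p'=\big[\tfrac14+\tfrac14e^{-3/\omega},\ \epsilon^2+(\epsilon-\epsilon^2)e^{-3}\big].$$

In the limit $\epsilon\to0$, for large $\omega$,

$$D(p\|\mathcal M)\to\tfrac12\ln\tfrac43,\qquad D(p'\|\mathcal M)\to e^{-3}+O(\omega^{-2}),\qquad\Sigma\to O(\omega^{-1}).$$

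Since $\frac12\ln\frac43>e^{-3}$, any valid constant is $O(1/\omega)=O(\alpha/\gamma)$. ∎

*Existence of $\alpha$ and $\gamma$.* Let $f=p/\pi\le1/\pi_{\min}$, and let $\lambda$ be the spectral gap of $L$. Using $(a-b)\ln(a/b)\ge(a-b)^2/\max(a,b)$,

$$\dot\Sigma=\tfrac12\sum_{x\ne y}\pi_xL_{yx}(f_x-f_y)\ln\frac{f_x}{f_y}\ge\pi_{\min}\lambda\operatorname{Var}_\pi f\ge\pi_{\min}\lambda D(p\|\pi).$$

On a compact set of irreducible generators, $\pi_{\min}\lambda$ is bounded away from zero and the escape rates are bounded.

*Proof of Corollary 1.* Equation (15) follows by bounding the first term of Eq. (9) with Eq. (14) and the second law. By Eq. (2),

$$D(p'\|\mathcal M)=D(p'\|\phi(p'))+D(\phi(p')\|\mathcal M).$$

Adding this to Eq. (9) and minimizing over protocols gives

$$\Sigma_{\min}(p)=D(p\|\phi(p))+\Sigma_{\min}(\phi(p)).$$

Equations (7) and (14), with $c\le1$, place the last term between $cD(\phi(p)\|\mathcal M)$ and $D(\phi(p)\|\mathcal M)$. This is Eq. (16). For compact $\Lambda$, the set $\mathcal M$ is compact, so $D(\phi(p)\|\mathcal M)=0$ exactly when $\phi(p)\in\mathcal M$. ∎

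### 3. Proof of Theorem 3

Fix $\pi_0\in\mathcal M$, and let $L^\dagger$ be the transpose of $L$. Call a linear space $V$ of functions on $X$ *stable* if, for all $L\in\Lambda$:

- (S1) $V$ contains $1$ and $\ln(\pi^L/\pi_0)$;
- (S2) $e^{-v}L^\dagger e^v\in V$ for all $v\in V$.

Let $\mathcal E_V$ be the exponential family of distributions $q>0$ with $\ln(q/\pi_0)\in V$. For each $p>0$, exactly one element of $\mathcal E_V$ gives every $v\in V$ the same expectation as $p$ [17]. Call it $\phi_V(p)$.

**Lemma 2.** *On strictly positive distributions, every admissible operator equals $\phi_V$ for some stable $V$. Conversely, if $V$ is stable, then $\phi_V$ obeys Eqs. (2) and (3) on such distributions.*

*Proof.* Let $\phi$ be admissible. For $p>0$, Eq. (2) gives $D(p\|\phi(p))\le D(p\|\pi_0)<\infty$, so $\phi(p)>0$. Let $V$ be spanned by $1$ and the functions $\ln(\phi(p)/\pi_0)$ with $p>0$. Then (S1) holds, because $\phi(\pi^L)=\pi^L$.

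For positive $p$ and positive $q\in\operatorname{img}\phi$, Eq. (2) is equivalent to

$$(p-\phi(p))\cdot\ln(\phi(p)/q)=0.\tag{A1}$$

Subtracting the instances for $q$ and $\pi_0$ shows that $p-\phi(p)$ is orthogonal to $V$. Thus $\phi=\phi_V$, and Eq. (3) makes $\mathcal E_V$ invariant. For $q\propto\pi^Le^v$, detailed balance gives

$$\partial_t\ln q=(Lq)/q=e^{-v}L^\dagger e^v.$$

Given (S1), invariance of $\mathcal E_V$ is therefore equivalent to (S2), which says that this vector field is tangent to $\ln\pi_0+V$.

Conversely, let $V$ be stable. Equation (A1) holds because $\ln(\phi_V(p)/q)\in V$. Differentiating (S2) at $v=0$ gives $L^\dagger V\subseteq V$, so $e^{\tau L}\phi_V(p)$ and $e^{\tau L}p$ have the same expectations on $V$. The former lies in $\mathcal E_V$, which proves Eq. (3). ∎

Choose a basis $1,T_1,\dots,T_m$ of $V$, and write $T=(T_1,\dots,T_m)$. For $u\ne0$, let

$$\Gamma_u(x)=\sum_{y:\,T(y)-T(x)=u}L_{yx}$$

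be the rate at which $T$ jumps by $u$. For $v=\theta\cdot T$,

$$e^{-v}L^\dagger e^v=\sum_u\Gamma_u\,(e^{\theta\cdot u}-1).$$

The functions $\theta\mapsto e^{\theta\cdot u}-1$ are linearly independent. Hence

$$\operatorname{span}\{e^{-v}L^\dagger e^v:v\in V\}=\operatorname{span}\{\Gamma_u:u\ne0\}.\tag{A2}$$

In particular, (S2) holds exactly when every $\Gamma_u$ is an affine function of $T$.

*Proof of part (a).* Let $V$ be stable, and fix $L\in\Lambda$. Write $Z=T(X)$ and $U=\{u:\Gamma_u\not\equiv0\}$, and regard each $\Gamma_u$ as an affine function of $z=T(x)$. Detailed balance gives $U=-U$.

**Step 1: Each rate is proportional to an integer counter.** If $z\in Z$ and $\Gamma_u(z)>0$, then $z+u\in Z$. Since $Z$ is finite and $\Gamma_u\ge0$ on $Z$, repeatedly adding $u$ must reach a point where $\Gamma_u=0$. Thus the affine function $\Gamma_u$ drops by a constant $\lambda_u>0$ at each step. The function $n_u=\Gamma_u/\lambda_u$ takes non-negative integer values on $Z$, and $z+n_u(z)u\in Z$ for all $z\in Z$.

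**Step 2: If a jump $u'\in U$ lowers $n_u$, then $n_u=n_{u'}$.** The jump lowers $n_u$ by at least one. Evaluating $n_u\ge0$ at $z+n_{u'}(z)u'$ gives $n_u\ge n_{u'}$ on $Z$.

Suppose $u$ did not lower $n_{u'}$, and choose $z$ with $n_{u'}(z)>0$. At $z+n_u(z)u$ we would have $n_u=0<n_{u'}$, a contradiction. So $u$ lowers $n_{u'}$, and the first argument gives $n_{u'}\ge n_u$.

**Step 3: The counters are occupation numbers.** Label the distinct functions among the $n_u$ by sites $s$. Apply Step 2 to $u$ and $-u$. A jump $u$ lowers the counter $n_u$ by one, raises the counter $n_{-u}$ by one, and leaves all others unchanged.

We claim that $V=\operatorname{span}\{1,n_s\}$. For $v=\theta\cdot T$, we have

$$L^\dagger v=\sum_u(\theta\cdot u)\Gamma_u\in\operatorname{span}\{n_s\}.$$

By irreducibility, the kernel of $L^\dagger$ consists of the constants. Every function in its range has zero mean under $\pi^L$. Thus $V$ is the direct sum of the constants and $L^\dagger V$, which proves the claim.

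It follows that $n$ and $T$ are affine functions of each other. Each jump is a hop $s\to s'$, with rate $\lambda^L_{ss'}n_s$, and the reverse hop is also allowed. Define the species to be the connected components of the graph of hops. Each component has at least two sites. Its total occupation is conserved, so by irreducibility it is a constant $\nu_a\ge1$. Any particle can be moved along any edge, so all occupation vectors occur.

**Step 4: The representation does not depend on $L$.** By Step 3, the convex hull of $Z$ is affinely equivalent to a product of simplices. The $n_s$ are exactly the non-negative functions in $V$ that vanish on a facet and have least positive value 1. The species are the minimal nonempty sets of sites with constant total occupation. Neither description involves $L$. Moreover, (S1) makes $\pi^L/\pi_0$ a function of $n$, so $\pi^L(x|n)$ does not depend on $L$.

**Step 5: The operator has the form (18).** The stationary distribution of $n$ is a product of multinomials. Reweighting it by $e^v$ with $v\in V$ produces all such products with positive parameters. Matching the expectations of $n$ gives Eq. (18) for $p>0$. For other $p$, Eq. (3) gives $\phi(p)=\lim_{\tau\downarrow0}\phi(e^{\tau L}p)$, so Eq. (18) holds by continuity.

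Conversely, given a particle representation, let $V=\operatorname{span}\{1,n_s\}$. Condition (S2) follows from Eq. (A2). Condition (S1) holds because the conditional equilibria agree and log-ratios of multinomials are affine in $n$. By Lemma 2 and continuity, the operator (18) obeys Eq. (3) for all $p$. Equation (2) follows directly: if $q\in\operatorname{img}\phi$ and $D(p\|q)<\infty$, then

$$D(p\|q)-D(p\|\phi(p))=\sum_s\langle n_s\rangle_p\ln\frac{\langle n_s\rangle_p}{\langle n_s\rangle_q}=D(\phi(p)\|q).\qquad∎$$

*Proof of part (b).* Intersections of stable spaces are stable, and the space of all functions is stable. There is therefore a smallest stable space $V_*$. Let $\phi_*$ be its operator. For every admissible $\phi$, we have $\phi\circ\phi_*=\phi_*\circ\phi=\phi_*$. This holds by moment matching for $p>0$, and by continuity otherwise. Thus $\phi_*$ has the smallest image. It is unique because, by Eq. (2), an admissible operator is determined by its image.

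Let $\phi_1,\dots,\phi_r$ be admissible. Set $p^{(0)}=p$ and $p^{(j)}=\phi_j(p^{(j-1)})$. Repeated use of Eq. (2) gives

$$D(p\|\phi_*(p))=\sum_{j=1}^rD(p^{(j-1)}\|p^{(j)})+D(p^{(r)}\|\phi_*(p)).\tag{A3}$$

The stacked bound is the decrease of the sum over the protocol. The last term cannot increase, by Eq. (3) and data processing. Hence the bound from $\phi_*$ is at least as strong.

To construct $V_*$, begin with the span required by (S1). Repeatedly adjoin the functions $\Gamma_u$, computed from the current space, for all $L\in\Lambda$. By Eq. (A2), the space stays inside $V_*$ and stops growing exactly when it is stable. There are at most $|X|$ rounds, each requiring Gaussian elimination on at most $|\Lambda||X|^2$ new vectors. Step 1 then gives the counters. ∎

## Appendix B: Convexity constraints

### 1. $R_k$ is invariant

Let $P_t=e^{tL^\dagger}$ for a potential with $\nabla^2E\succeq kI$. We use two standard consequences of the Bakry–Émery condition: the gradient bound, and the local log-Sobolev inequality combined with Herbst's argument [18, Secs. 3.2, 5.4, 5.5]. For Lipschitz $f$, they state that

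$$\operatorname{Lip}(P_tf)\le e^{-kt}\operatorname{Lip}(f),\qquad\ln P_te^f\le P_tf+\frac{1-e^{-2kt}}{2k}\operatorname{Lip}(f)^2.$$

The $t\to\infty$ form of the second inequality says that $\pi^L\in R_k$. For $q\in R_k$, apply the second inequality and then Eq. (21) to $P_tf$:

$$\ln\langle P_te^f\rangle_q\le\langle P_tf\rangle_q+\frac{e^{-2kt}+(1-e^{-2kt})}{2k}\operatorname{Lip}(f)^2.$$

This is Eq. (21) for $e^{tL}q$.

### 2. Proof of Proposition 1

Let $q\in R_k$ have mean $a$. For any $\mu$,

$$\frac{g_\mu(x)}{g_a(x)}=\exp\!\Big[k(\mu-a)\cdot(x-a)-\tfrac k2|\mu-a|^2\Big].$$

Equation (21), applied to a linear function, gives $\langle g_\mu/g_a\rangle_q\le1$. Averaging over $\mu$ gives $\langle p/g_a\rangle_q\le1$. By Jensen's inequality,

$$D(p\|q)-D(p\|g_a)=-\langle\ln(q/g_a)\rangle_p\ge-\ln\langle p/g_a\rangle_q\ge0.$$

In addition, $D(p\|g_a)=D(p\|g_{\bar\mu})+k|a-\bar\mu|^2/2$. Since $g_{\bar\mu}\in\mathcal M\subseteq R_k$, it follows that

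$$D(p\|R_k)=D(p\|\mathcal M)=D(p\|g_{\bar\mu}).$$

By Theorem 1 and Eq. (7), this common value is $\Sigma_{\min}(p)$. Equation (8) then gives

$$W\le D(p\|g_0)-D(p\|g_{\bar\mu})=\tfrac12k|\bar\mu|^2.$$

The bound is approached by shifting the harmonic trap to $\bar\mu$, waiting for equilibrium, and moving it back slowly. ∎

## Appendix C: Locality constraints

### 1. Proof of Theorem 4

Write $L=\sum_i(P_i-I)$, where $P_i$ resamples spin $i$, and define $j_i=\frac12\|P_ip-p\|_1$. The ratio $P_ip/\pi^L$ does not depend on $x_i$, and $p$ and $P_ip$ have the same marginal on the other spins. Therefore

$$\dot\Sigma=\sum_i(p-P_ip)\cdot\ln\frac p{P_ip}=\sum_i\big[D(p\|P_ip)+D(P_ip\|p)\big]\ge4\sum_ij_i^2,\tag{C1}$$

where the last step is Pinsker's inequality.

*Part (a).* Choosing $w=\pi^L(x_i|x_{\partial i})$ in Eq. (23) gives $\delta_i\le j_i$, because marginalization contracts the $\ell^1$ norm. The triangle inequality gives

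$$|\delta_i(p)-\delta_i(\tilde p)|\le\|p_{B_i}-\tilde p_{B_i}\|_1.$$

Only updates inside $B_i$ change the marginal on $B_i$. Thus $\delta_i$ is Lipschitz in time, with $|\dot\delta_i|\le2\sum_{i'\in B_i}j_{i'}$ almost everywhere. Using $2j_ij_{i'}\le j_i^2+j_{i'}^2$ and Eq. (C1),

$$\Big|\frac d{dt}\sum_i\delta_i^2\Big|\le4\sum_i\sum_{i'\in B_i}j_ij_{i'}\le4\ell\sum_ij_i^2\le\ell\,\dot\Sigma.$$

Integration proves Eq. (24). The bound on $\Sigma_{\min}$ follows by appending a long relaxation, since every $\delta_i$ vanishes on $\mathcal M$.

*Part (b).* Take $L,p,q$ as in Lemma 1, and write $\pi=\pi^L$ and $v=\ln(q/\pi)$. Let $\eta_i(x_{\partial i})$ be the difference between the local fields of $q$ and $\pi$, and define

$$G=\sum_i\max_x\eta_i^2.$$

Flipping spin $i$ changes $v$ by $\pm2\eta_i$. By Cauchy–Schwarz and Eq. (C1),

$$(Lp)\cdot v\le2\sum_ij_i\max_x|\eta_i|\le\sqrt{G\,\dot\Sigma}.\tag{C2}$$

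It remains to bound $G$. For $\sigma\in[0,1]$, let $\pi_\sigma\propto\pi e^{\sigma v}$. Its local fields are convex combinations of those of $\pi$ and $q$, so they depend only on neighbors and are bounded by $b$. In particular, each configuration of $\partial i$ has probability at least $(1+e^{2b})^{-d}$.

Color the graph with $d+1$ colors so that neighbors have different colors, and let $C$ be one color class. Given the spins outside $C$, the spins in $C$ are independent, each with variance at least $\cosh^{-2}b$. Under the same conditioning, $v=\sum_{i\in C}x_i\eta_i+\text{const}$. The law of total variance gives

$$\operatorname{Var}_{\pi_\sigma}v\ge\frac{\sum_{i\in C}\langle\eta_i^2\rangle_{\pi_\sigma}}{\cosh^2b}\ge\frac{\sum_{i\in C}\max_x\eta_i^2}{(1+e^{2b})^d\cosh^2b}.$$

Averaging over the color classes gives $\operatorname{Var}_{\pi_\sigma}v\ge G/K$.

This variance is the second derivative of $\sigma\mapsto D(p\|\pi_\sigma)$. Hence

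$$\frac G{4K}\le D(p\|\pi)+D(p\|q)-2D(p\|\pi_{1/2})\le2D(p\|\pi)\le\frac{2\dot\Sigma}\alpha.$$

Substituting into Eq. (C2) gives $(Lp)\cdot v\le\sqrt{8K/\alpha}\;\dot\Sigma$. Lemma 1 and Corollary 1 complete the proof. ∎

### 2. Proof of Proposition 2

Consider the particle representation of $\phi_*$. The translation-invariant functions form a stable space, so $n(x)$ is translation invariant. Since $\Theta$ is not contained in a line, (S1) implies that $V_*$ contains both

$$f_1=\sum_ix_i\qquad\text{and}\qquad f_2=\sum_{\langle ij\rangle}x_ix_j.$$

Let $x^+$ and $x^-$ be the two fully aligned states.

All states one flip away from $x^+$ are translates of each other. Thus at most one jump of $n$ is possible from $x^+$. Each species contributes at least one possible jump, so there is at most one species. There is exactly one, because $f_1$ is not constant. Let it have $\nu$ particles, and write

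$$f_1=\sum_sa_sn_s,\qquad f_2=\sum_sb_sn_s.$$

Choose sites $s_+$ and $s_-$ that maximize and minimize $a_s$. Placing all particles on $s_\pm$ extremizes $f_1$, so it corresponds to the state $x^\pm$. Hence $a_{s_\pm}=\pm N/\nu$. Since $f_2(x^+)=f_2(x^-)$, we also have $b_{s_+}=b_{s_-}$.

Now take a state with one particle on $s_-$ and the rest on $s_+$. It has the maximal value of $f_2$, so it is $x^+$ or $x^-$. Its magnetization is $N-2N/\nu$, which forces $\nu=1$.

With one particle, Eq. (18) is linear in $p$. Since $\phi_*$ fixes every equilibrium, it fixes every mixture $p$ of equilibria. Equation (A3) then gives $D(p\|\phi(p))\le D(p\|\phi_*(p))=0$ for every admissible $\phi$. ∎
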